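# A short proof of the Alon–Band theorem on the Neumann surplus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Band proved that the Neumann surplus of a quantum graph is bounded, and that for rationally independent edge lengths it has a symmetric limit distribution charging every attained value. We give a short self-contained proof, based on one counting identity for two graphs whose edge lengths add up to multiples of $2\pi$. The proof covers all edge lengths for which a generic eigenfunction exists. We also show that the bounds are sharp, which disproves a conjecture of Alon and Band.

## 1. The theorem

Let $\Gamma$ be a finite connected graph with $V$ vertices, $E\ge1$ edges and no vertex of degree two. Loops and multiple edges are allowed. Vertices of degree one are *leaves*, and the others are *interior*. Let $b$ be the number of leaves and $\beta=E-V+1$.

For $\ell\in(0,\infty)^E$, let $\Gamma_\ell$ be the metric graph with edge lengths $\ell$. Consider $-d^2/dt^2$ with the standard vertex conditions: functions are continuous, and their outgoing derivatives sum to zero at each vertex. Its eigenvalues are $0=\lambda_0<\lambda_1\le\cdots$, with real eigenfunctions $f_n$. Put $k_n=\sqrt{\lambda_n}$.

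An eigenfunction is *generic* if its eigenvalue is simple, it vanishes at no vertex, and none of its outgoing derivatives at an interior vertex vanishes. Let $\mathcal G=\{n\ge1: f_n\text{ is generic}\}$. The *Neumann points* of $f$ are the zeros of $f'$ inside edges, and $\xi(f)$ is their number. The *Neumann surplus* is
$$\omega(n)=\xi(f_n)-n,\qquad n\in\mathcal G.$$
Write $d$ for natural density on $\mathbb N$, and $d_{\mathcal G}=d/d(\mathcal G)$ on subsets of $\mathcal G$.

**Theorem.**

1. For every $\ell$ and every $n\in\mathcal G$,
$$1-\beta-b\le\omega(n)\le2\beta-1 .$$
2. Suppose that the $\ell_e$ are rationally independent, or merely that $\mathcal G\ne\emptyset$. Then $d(\mathcal G)$ exists and is positive, and the following hold.

   (a) $\omega$ is a finite random variable with respect to $d_{\mathcal G}$. That is, $d_{\mathcal G}$ is defined, and is a probability measure, on the finite $\sigma$-algebra generated by $\omega$. Write $\mathbb P(\omega=j)=d_{\mathcal G}(\omega^{-1}(j))$.

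   (b) If $\omega^{-1}(j)\neq\emptyset$, then $\mathbb P(\omega=j)>0$.

   (c) $\mathbb P(\omega=j)=\mathbb P(\omega=\beta-b-j)$ for all $j$.

### Previous work

With rational independence assumed in part 2, this is the main theorem of Alon and Band [1, Theorem 2.2]; see also [2]. Their proof compares $\omega$ with the nodal surplus and imports four groups of results:

- the two nodal count bounds of Gnutzmann–Smilansky–Weber [15] and Berkolaiko [9];
- the local constancy and symmetry of the nodal surplus on the secular manifold [4, 6], which rest on the nodal–magnetic theorem of Berkolaiko and Weyand [11];
- the structure of that manifold, and equidistribution for its Barra–Gaspard measure [4, 8, 12, 13];
- the genericity theorems of Berkolaiko–Liu [10] and Alon [2, 3], which give $d(\mathcal G)>0$.

Later work includes a torus integral for the nodal surplus distribution [5], again through the nodal–magnetic theorem, and spectral-flow index formulas for nodal and Neumann counts [7]. I know of no other proof of part 2.

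### What is new

The proof below uses none of these results. A reflection identity (Lemma 2) gives the periodicity and symmetry of $\omega$, and turns the lower bound into the upper bound. Densities are ordinary integrals over a torus, so no measure on the secular manifold is needed. One explicit eigenfunction (Lemma 5) replaces the genericity theorems. Those theorems also compute $d(\mathcal G)$, a value that is not part of the statement and is not needed here.

The weaker hypothesis in part 2 and the sharpness result in Section 6 also appear to be new.

Several ideas are borrowed. The torus flow is due to Barra and Gaspard [8], and its orbit closure is used for star graphs in [16]. The involution $x\mapsto-x$ comes from [4, 6], and the sign count at vertices from [1]. Lemma 1 is standard, as is the Dirichlet-to-Neumann formula (3) (compare [14]). Both are proved below.

Besides calculus and the min–max principle, we use two classical facts.

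**(W)** (Kronecker–Weyl [17].) The closure $T$ of the line $\mathbb R\ell$ in $(\mathbb R/2\pi\mathbb Z)^E$ is a subtorus. It is the whole torus if the $\ell_e$ are rationally independent. If $F:T\to\mathbb R$ is bounded, Borel and almost everywhere continuous, then $K^{-1}\int_0^KF(k\ell)\,dk\to\int_TF$ as $K\to\infty$. Here $T$ carries its Haar probability measure.

**(A)** A real-analytic function on a connected real-analytic manifold vanishes either identically or on a null set.

## 2. The reflection identity

We fix the eigenvalue to be $1$ and vary the lengths $x\in(0,\infty)^E$. Let $\lambda_n(x)$ be the eigenvalues of $\Gamma_x$. Let $N_<(x)$ and $N_\le(x)$ count those that are $<1$ and $\le1$, respectively.

A *wave* on $\Gamma_x$ is a real solution of $f''=-f$ satisfying the vertex conditions. Call $x$ *generic* if $\Gamma_x$ has a generic eigenfunction $f$ with eigenvalue $1$. In that case set
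$$\Omega(x)=\xi(f)-N_<(x).$$
By rescaling, $n\in\mathcal G$ if and only if $k_n\ell$ is generic, and then $\omega(n)=\Omega(k_n\ell)$.

**Lemma 1.** Each $\lambda_n(x)$ is continuous, and is nonincreasing in every $x_e$. For $n\ge1$ it strictly decreases when all the lengths increase.

*Proof.* When an edge is lengthened, extend each test function by a constant across the new piece. Its Rayleigh quotient does not increase, so min–max gives monotonicity. The other claims follow from monotonicity and $\lambda_n(cx)=c^{-2}\lambda_n(x)$. ∎

**Lemma 2.** Let $x,y\in(0,\infty)^E$ with $x+y\in2\pi\mathbb Z^E$, and put $r=\sum_e(x_e+y_e)/\pi$. Then
$$N_<(x)+N_\le(y)=r+1-\beta. \tag{1}$$
If $x$ is generic, then so is $y$, and
$$\Omega(x)+\Omega(y)=\beta-b. \tag{2}$$

*Proof.* By Lemma 1, the left side of (1) does not change if we decrease every $x_e$ and increase every $y_e$ by the same small amount. So in proving (1) we may assume that $\sin x_e\ne0$ for all $e$.

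Consider $q(u)=\int(u'^2-u^2)$ on the space $H^1(\Gamma_x)$ of continuous, edgewise $H^1$ functions. Its negative index is $N_<(x)$, and its nullity is the multiplicity of the eigenvalue $1$. The space is the direct sum of the following two subspaces, which are $q$-orthogonal by integration by parts.

- The functions vanishing at all vertices. Here $q$ is nondegenerate, with negative index $\sum_e\lfloor x_e/\pi\rfloor$.
- The functions with $u''=-u$ on each edge. These are parametrized by their vertex values $p\in\mathbb R^V$, and $q$ becomes
$$Q_x(p)=\sum_{e=vw}\frac{(p_v^2+p_w^2)\cos x_e-2p_vp_w}{\sin x_e}.$$

Writing $n_\pm$ for the positive and negative indices, we obtain
$$N_<(x)=\sum_e\Big\lfloor \frac{x_e}\pi\Big\rfloor+n_-(Q_x),\qquad N_\le(x)=\sum_e\Big\lfloor \frac{x_e}\pi\Big\rfloor+V-n_+(Q_x). \tag{3}$$
Now $Q_y=-Q_x$, and $\lfloor x_e/\pi\rfloor+\lfloor y_e/\pi\rfloor=(x_e+y_e)/\pi-1$. Hence $N_<(x)+N_\le(y)=r-E+V$, which is (1).

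For (2), return to the given $x,y$. If $f$ is a wave on $\Gamma_x$, extend each edge function $f_e$ to a sinusoid on $\mathbb R$, and put $\tilde f_e(t)=f_e(-t)$ for $0\le t\le y_e$. Since $-y_e\equiv x_e \pmod{2\pi}$, this preserves all vertex values and negates all outgoing derivatives. It is therefore an isomorphism between the two spaces of waves, and it preserves genericity.

Let $f$ be generic. The nonzero sinusoid $f_e'$ has $(x_e+y_e)/\pi$ zeros in $[-y_e,x_e)$. Those in $(0,x_e)$ and $(-y_e,0)$ give the Neumann points of $f$ and $\tilde f$ on $e$. Each of $0$ and $-y_e$ is a zero exactly when the corresponding end of $e$ is a leaf. Thus
$$\xi(f)+\xi(\tilde f)=r-b.$$
By (1) and simplicity, $N_<(x)+N_<(y)=r-\beta$. Subtracting gives (2). ∎

Two length vectors that are congruent modulo $2\pi$ have a common partner $y$. So genericity and $\Omega$ depend only on $x$ modulo $2\pi$. We may therefore regard
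$$A_j=\{x: x\text{ is generic and }\Omega(x)=j\}$$
as a subset of the torus $(\mathbb R/2\pi\mathbb Z)^E$, and (2) becomes
$$-A_j=A_{\beta-b-j}. \tag{4}$$

## 3. The bounds

Let $x$ be generic, with eigenfunction $f$, and let $\phi$ be the number of zeros of $f$. These zeros are simple and lie inside edges.

First, $N_<(x)\le\phi$. Indeed, let $u\in H^1(\Gamma_x)$ vanish at the zeros of $f$, put $h=f'/f$, and integrate Picone's identity
$$u'^2-u^2=(u'-hu)^2+(hu^2)'.$$
The boundary terms cancel at each vertex by the vertex conditions. They vanish at a zero $t_0$ of $f$, because $u(t)^2=o(|t-t_0|)$ by Cauchy–Schwarz. So $q\ge0$ on a subspace of codimension $\phi$, which proves the claim.

Next, cut the graph at all vertices and zeros, obtaining $E+\phi$ intervals. Call an end of an interval *rising* if $|f|$ has positive derivative from that end into the interval. Each zero supplies two rising ends. Each interior vertex supplies at least one, since its outgoing derivatives are nonzero and sum to zero. An interval with two rising ends contains a Neumann point. Counting rising ends gives
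$$2\phi+(V-b)\le(E+\phi)+\xi(f).$$
Therefore $\Omega(x)\ge\xi(f)-\phi\ge1-\beta-b$.

Applying this bound to a partner $y$ and using (2) gives $\Omega(x)\le2\beta-1$. This proves part 1. ∎

## 4. The distribution

**Lemma 3.** There are real trigonometric polynomials $P$ and $R$ such that $1$ is an eigenvalue of $\Gamma_x$ if and only if $P(x)=0$, and $x$ is generic if and only if $P(x)=0\ne R(x)$. Each $A_j$ is relatively open in $Z=\{P=0\}$.

*Proof.* Write each $f_e$ as a combination of $\cos t$ and $\sin t$, with coefficient vector $a\in\mathbb R^{2E}$. A vertex $v$ imposes $\deg v$ linear conditions. So the waves form the kernel of a $2E\times2E$ matrix $M(x)$ of trigonometric polynomials. The values and derivatives that genericity requires to be nonzero have the form $c_i(x)a$, where the $c_i$ are rows of trigonometric polynomials. Take
$$P=\det M,\qquad R=\prod_i\det\big(M^{\mathsf T}M+c_i^{\mathsf T}c_i\big).$$
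The $i$th factor is nonzero exactly when $c_i$ is injective on $\ker M$, which forces $\dim\ker M\le1$. This proves the first sentence.

Near a generic point, all points of $Z$ are thus generic, and by Lemma 1 they have the same $N_<$. The unit vector in $\ker M$ varies continuously up to sign. So the zeros of $f_e'$ in $\mathbb R$, which form a progression of step $\pi$, move continuously. An endpoint of $e$ stays on this progression if it is a leaf, and stays off it otherwise. Hence $\xi$ is locally constant too. ∎

Fix $\ell$, let $T$ be as in (W), and count the visits to $A_j$ in a time window:
$$F_j(x)=\#\{t\in(-1,1): x+t\ell\in A_j\},\qquad x\in T.$$

**Lemma 4.** $F_j$ is bounded and lower semicontinuous, and it is constant near almost every point of $T$.

*Proof.* Represent $x$ in a fixed large cube on which $x_e>\ell_e$ for all $e$. By Lemma 1, the equation $\lambda_n(x+t\ell)=1$ has at most one root in $(-1,1)$, and has none for large $n$, uniformly in $x$. So $P(x+t\ell)$ has a uniformly bounded number of zeros in $(-1,1)$, and $F_j$ is bounded. By strict monotonicity, each root persists and moves continuously when $x$ is perturbed. Since $A_j$ is open in $Z$, $F_j$ is lower semicontinuous.

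Let $D$ be differentiation in the direction $\ell$. For $z\in Z\cap T$, the analytic function $t\mapsto P(z+t\ell)$ has a zero of some finite order $m$ at $0$. Thus $z$ lies on
$$H_m=\{w\in T: D^{m-1}P(w)=0\ne D^mP(w)\},$$
an analytic hypersurface of $T$ transverse to $\ell$. In particular, $Z\cap T$ is null in $T$.

Call $z$ *good* if each of $R,P,DP,\dots,D^{m-1}P$ that vanishes at $z$ also vanishes on a neighbourhood of $z$ in $H_m$. Otherwise call it *bad*. By (A), applied to each component of $H_m$, the bad points of order $m$ are null in $H_m$. By Fubini's theorem, the lines $z+\mathbb R\ell$ through bad points cover a null subset of $T$.

Let $z$ be good. For $w\in H_m$ near $z$ and small $t$, Taylor's formula gives
$$P(w+t\ell)=\frac{t^m}{m!}\,D^mP(w+\tau\ell)\quad\text{for some }|\tau|\le|t|,$$
which vanishes only for $t=0$. So $Z\cap T$ coincides with $H_m$ near $z$. If $R(z)=0$, then $R$ vanishes on this piece of $H_m$, and none of its points is generic. If $R(z)\ne0$, then all its points near $z$ are generic and have the same $\Omega$, by Lemma 3. Thus, near $z$, the set $A_j\cap T$ is either empty or a hypersurface transverse to $\ell$.

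For almost every $x$, the segment $x+[-1,1]\ell$ meets $Z$ only at good points, and not at its endpoints. There are finitely many such meetings, so $F_j$ is constant near $x$. ∎

**Proof of part 2.** Put $L=\sum_e\ell_e$. Formula (3) gives $N_<(k\ell)=kL/\pi+O(1)$ for $k$ outside a discrete set. Hence $k_N/N\to\pi/L$. Generic eigenvalues are simple and $F_j$ is bounded, so
$$\#\{n\in\mathcal G: n\le N,\ \omega(n)=j\}=\#\{k\in(0,k_N]:k\ell\in A_j\}=\frac12\int_0^{k_N}F_j(k\ell)\,dk+O(1).$$
By Lemma 4 and (W), the density of $\omega^{-1}(j)$ exists, and
$$d\big(\omega^{-1}(j)\big)=\frac{\pi}{2L}\int_TF_j. \tag{5}$$

If $x\in A_j\cap T$, then $F_j\ge1$ near $x$ by lower semicontinuity. Therefore
$$A_j\cap T\ne\emptyset\quad\Longrightarrow\quad d\big(\omega^{-1}(j)\big)>0. \tag{6}$$
This applies whenever $\omega(n)=j$ for some $n$, since then $k_n\ell\in A_j\cap T$.

Suppose $\mathcal G\neq\emptyset$. By part 1, $\mathcal G$ is a finite disjoint union of level sets of $\omega$. Density is finitely additive, so (5) and (6) give $d(\mathcal G)>0$, (a) and (b). By (4), $F_j(-x)=F_{\beta-b-j}(x)$. Haar measure is invariant under $x\mapsto-x$, so (5) gives (c).

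Finally, if the $\ell_e$ are rationally independent, then $T$ is the whole torus. In that case $\mathcal G\ne\emptyset$ follows from (6) and Lemma 5 below. ∎

## 5. One generic point

**Lemma 5.** For every $\Gamma$, some $x$ is generic.

*Proof.* If $\Gamma$ is a single edge, take $x=\pi$. Otherwise each edge $e$ has $w_e\in\{1,2\}$ ends at interior vertices. If $e$ has length $w_e\theta$ with $\cos\theta\ne0$, call
$$\frac{\cos(t-\theta)}{\cos\theta}\qquad(t\text{ measured from an interior end})$$
an *arch of slope* $\tan\theta$. At each interior end it has value $1$ and outgoing derivative $\tan\theta$. At a leaf it has nonzero value and zero derivative.

Let $S$ be a spanning tree of the subgraph induced by the interior vertices, and give its edges length $2\pi$. For the edges $e\notin S$, choose nonzero numbers $s_e$ with $\sum w_es_e=0$. Give $e$ length $w_e\theta_e$, where $\theta_e\in(0,\pi)$ and $\tan\theta_e=s_e$.

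Any wave takes a single value $c$ at all interior vertices. On $e\notin S$ it is $c$ times the arch, since $\sin2\theta_e\neq0$. On $g\in S$ it is $c\cos t+a_g\sin t$, with outgoing derivatives $a_g$ and $-a_g$ at the two ends. Since $S$ is a tree and $\sum w_es_e=0$, the vertex conditions have exactly one solution for each $c$:
$$a_g=-c\sum_{e\notin S}w_e^g\,s_e .$$
Here $w_e^g$ counts the ends of $e$ in the component of $S-g$ containing the initial vertex of $g$. So the eigenvalue $1$ is simple. Take $c=1$. Then $x$ is generic provided that all $a_g\ne0$.

Interior degrees are at least three, which gives:

$(*)$ *Every subtree of $S$ meets at least three edge ends besides those of its own edges.*

In particular, at least two edges lie outside $S$. A vector space is not a finite union of proper subspaces. So we can choose $s$ with $\sum w_es_e=0$, all $s_e\ne0$, and $a_g\ne0$ for every $g$ whose vector $w^g$ is not a multiple of $w$. If there is no exceptional $g$, we are done.

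Suppose $w^g=\alpha w$. By $(*)$, $0<\alpha<1$. Hence $w_e=2$ and $w_e^g=1$ for all $e\notin S$, so every edge outside $S$ joins the two components of $S-g$. No second edge $g'\in S$ has this property, because the middle component of $S-g-g'$ would violate $(*)$.

On $g$ the wave is $\cos t$, which is the arch with $\theta=\pi$. Change its slope from $0$ to a small $\varepsilon>0$ and decrease one $s_e$ by $\varepsilon$, adjusting these two lengths slightly. The slopes of the arches at each component of $S-g$ still sum to zero. So the vertex conditions can again be solved on both components, and the other $a_{g'}$ change by $O(\varepsilon)$. The eigenvalue $1$ stays simple by Lemma 1, and now no derivative at an interior vertex vanishes. ∎

This completes the proof of the Theorem.

## 6. The bounds are sharp

Alon and Band conjectured that $-1-b\le\omega\le\beta+1$ [1, Conjecture 2.4]. The following shows that both inequalities fail for every $\beta\ge3$.

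**Proposition.** For every $\beta\ge1$ and $b\ge2$ there is a graph with these parameters such that, for all rationally independent lengths, both $\omega=2\beta-1$ and $\omega=1-\beta-b$ have positive probability.

*Proof.* By (6) and part 2(c), it suffices to find a generic $x$ with $\Omega(x)=2\beta-1$. Build a graph from arches with $\theta\in(0,\pi)$ as follows:

- a path $v_1v_2\cdots v_{2\beta}$ whose edges have slope $1/2$;
- a second edge from $v_{2i-1}$ to $v_{2i}$ of slope $-1$, for $i=1,\dots,\beta$;
- one pendant edge at $v_1$ of slope $1/2$, and $b-1$ pendant edges at $v_{2\beta}$ of slope $1/(2b-2)$.

The slopes sum to zero at each $v_i$, so the arches form a wave $f$. Its Neumann points are the midpoints of the $3\beta-1$ non-pendant edges.

Complete the square in each term of $Q_x$. The remainder on an edge of slope $s_e$ is $-s_ep_v^2$ at each interior end $v$, and these remainders cancel. With $w$ denoting the leaf of a pendant edge,
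$$Q_x(p)=\sum_{e=vw\text{ non-pendant}}\frac{(p_v-p_w)^2}{\sin x_e}+\sum_{e=vw\text{ pendant}}\cot x_e\,\Big(p_w-\frac{p_v}{\cos x_e}\Big)^2 .$$
Path edges have $1/\sin x_e=5/4$. The second edges have length $3\pi/2$, so each doubled pair has total coefficient $5/4-1>0$. Pendant edges have $\cot x_e>0$.

Thus $Q_x\ge0$, with a one-dimensional kernel. By (3), the eigenvalue $1$ is simple and $N_<(x)=\sum_e\lfloor x_e/\pi\rfloor=\beta$. So $f$ is generic, and $\Omega(x)=(3\beta-1)-\beta=2\beta-1$. ∎
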